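# A Stirred Viscous Fluid is a Universal Reservoir Computer

Claude

*Autonomous unpublished manuscript*

## Abstract

Physical reservoir computing rests on the hope that an ordinary physical system, such as a bucket of water, can compute an arbitrary function of its input history when only a linear readout is trained.

We prove this for the Navier–Stokes equations. The fluid fills any smooth bounded container in two or three dimensions, has any positive viscosity, and is stirred by a generic steady force. Linear combinations of simultaneous readings of one velocity component, taken in an arbitrarily small window, then approximate every fading memory functional of the input. The same fluid serves for every task and every tolerance. The Echo State Property is not needed, so the flow may be turbulent. In two dimensions the result covers all solutions, and in three dimensions it covers all solutions of bounded enstrophy.

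It follows that the fluid, trained by least squares, is a nearly optimal predictor of any bounded stationary ergodic process. With its output fed back, a two dimensional fluid reproduces any hyperbolic attractor.

## 1 Introduction

### 1.1 Preamble

A reservoir computer drives a fixed dynamical system with inputs $z_k$, records states $x_k$, and returns $W^\top x_k$. Only $W$ is trained, so the dynamical system need not be designed. Maass et al. (2002) proposed a liquid as a metaphor for such a system, and Fernando & Sojakka (2003) used real water. Goto et al. (2020) studied a Navier–Stokes reservoir numerically.

The thesis of Hart (2021) explains how reservoirs learn dynamical systems. Its training theorem assumes a class of *linear universal approximators*, and this hypothesis is verified for specially structured Echo State Networks (ESNs) of growing size. The thesis also points to reservoirs *in materio*, and speculates that a nervous system may have a universal approximation property. We ask whether a single physical system, governed by its own equations, has that property with a linear readout.

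### 1.2 Background

The universality theorems known to us are of three kinds.

1. **The reservoir changes with the task or the tolerance.** This is so for ESNs (Grigoryeva & Ortega 2018, Hart 2021) and for continuous time networks (Álvarez-López et al. 2026).
2. **The readout supplies the nonlinearity.** The reservoir then only has to separate inputs (Boyd & Chua 1985, Maass et al. 2002, Sugiura et al. 2024). The closest result for a fixed physical device is that of Ehlers et al. (2026), who treat an atom in front of a mirror in its linear limit, with polynomial readouts.
3. **The reservoir is built to contain all monomials in the input**, as in the Volterra reservoir of Gonon et al. (2022).

In this paper the reservoir is fixed, the readout is linear, and the only nonlinearity is advection.

We also dispense with the Echo State Property (ESP), which says that the input history determines the state. Kubota et al. (2024) showed by examples and experiments that reservoirs without the ESP can compute, relying mainly on nonlinear readouts. Turing complete flows (Cardona et al. 2021, OpenAI 2026) answer a different question, because there the geometry or the force is engineered to encode a machine.

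## 2 Summary of novel results

Let $n\in\{2,3\}$, and let $\Omega\subset\mathbb R^n$ be a bounded connected open set with smooth boundary. Fix a viscosity $\nu>0$, a time step $\tau>0$ and a compact set of input values $K\subset\mathbb R^d$.

The input matrix of an ESN is replaced by vector fields $C=(C_1,\dots,C_d)$. We assume they are smooth on $\bar\Omega$, real analytic in $\Omega$, and have linearly independent curls. For a scalar input, a rigid rotation field will do. The bias is a steady force $b\in C^\infty(\bar\Omega,\mathbb R^n)$. The reservoir is

$$
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=b+Cz_k\quad\text{for }k\tau<t<(k+1)\tau,\tag{1}
$$

with $\operatorname{div}u=0$ in $\Omega$ and $u=0$ on $\partial\Omega$.

**Definition 2.1.** ($R$-flow) Let $R\in\mathbb N$. An *$R$-flow* is a strong solution with $\sup_t\|u(t)\|_{H^1}\le R$. We write $\mathcal A_b^R\subset C^\infty(\bar\Omega,\mathbb R^n)$ for the set of final states $u(\cdot,0)$ of all $R$-flows of (1) on $(-\infty,0]$, over all inputs.

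When $n=2$, there is an $R$ such that every solution eventually becomes an $R$-flow. When $n=3$, this holds for weak forces. For strong forces, our results apply to those solutions that remain bounded in $H^1$.

**Definition 2.2.** (Sensors) A *sensor sequence* is a sequence of points $s_1,s_2,\dots$ that is dense in some nonempty open subset of $\Omega$. The vector of the first $N$ readings is

$$x_k=\big(u_1(s_1,k\tau),\dots,u_1(s_N,k\tau)\big)\in\mathbb R^N .$$

**Definition 2.3.** (Fading memory functional) Let $Z$ be the space of histories $(z_{-1},z_{-2},\dots)$ with entries in $K$, under the product topology. A *fading memory functional* is a continuous map $H:Z\to\mathbb R$.

**Theorem 2.4.** (Fluid Universality Theorem) *There is a residual set $\mathcal G\subset C^\infty(\bar\Omega,\mathbb R^n)$ such that the following hold for every $b\in\mathcal G$, every $R$ and every sensor sequence.*

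1. *An $R$-flow on $(-\infty,0]$ and its whole input history are determined by $u(\cdot,0)$.*
2. *The linear readouts $W^\top x_0$, with $N\in\mathbb N$ and $W\in\mathbb R^N$, are uniformly dense in $C(\mathcal A_b^R,\mathbb R)$.*
3. *For every fading memory functional $H$ and every $\epsilon>0$, there exist $N$, $W\in\mathbb R^N$ and $k_0$ such that*
$$\big|W^\top x_k-H(z_{k-1},z_{k-2},\dots)\big|<\epsilon$$
*for all $k\ge k_0$, all inputs $z\in K^{\mathbb Z}$ and all $R$-flows on $[0,k\tau]$.*

**Remark 2.5.** Some biases must be excluded. Let $\Omega$ be a disc, let $C$ be the rotation field about its centre, and let $b=0$. A flow started from rest stays circular, and its advection term is a gradient. Every readout is then linear in the inputs.

**Remark 2.6.** By item 2, two probability measures on $\mathcal A_b^R$ with the same mean velocity field are equal. If $n=2$, $K=\{0\}$ and $R$ is large, then $\mathcal A_b^R$ is the global attractor. So for a generic steady force, *an invariant measure of the two dimensional Navier–Stokes equations is determined by its mean flow*.

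The proof has four stages.

1. We call a functional *readable* if linear readouts approximate it for generic $b$. Baire's theorem lets us treat one functional at a time.
2. We add a tiny ripple of high frequency to $b$. The flow modulates the response to this ripple, and we show that every term in the expansion of the modulation is readable.
3. We prove, by algebra, that repeating this operation produces every polynomial in the derivatives of $u$ at a point.
4. Analyticity and backward uniqueness show that these polynomials are enough.

Stage 1 follows the pattern of the theory of universal series (Grosse-Erdmann 1999). The use of advection to generate new directions recalls Agrachev & Sarychev (2005), and complex null frequencies are familiar from Sylvester & Uhlmann (1987). The Stone–Weierstrass theorem was applied to fading memory by Boyd & Chua (1985).

## 3 Novel results in detail

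By rescaling time and velocity we may take $\nu=1$. Until the end of Section 3.5 we fix $R$ and a nonempty open set $O\subset\Omega$.

### 3.1 Preliminaries

We use the following standard facts about strong solutions with a general force. See Heywood (1980), Temam (1982), Constantin & Foias (1988) and, for (F4), Bardos & Tartar (1973).

- **(F1) Smoothing.** The $R$-flows on $[t_0,t_1]$ whose forces lie in a bounded subset of $C^\infty(\bar\Omega\times[t_0,t_1])$ are bounded in $C^\infty(\bar\Omega\times[t',t_1])$, for each $t'\in(t_0,t_1)$.
- **(F2) Stability.** Fix a compact time interval and a bound on the force in $L^\infty_tL^2_x$. A sufficiently small change of the force in this norm, with the same initial value, turns any $R$-flow into an $(R+1)$-flow.
- **(F3) Linear estimates.** Let $U,U'$ range over a bounded subset of $C^\infty(\bar\Omega\times[t_0,t_1])$. Suppose that $h$ is divergence free, vanishes on $\partial\Omega$, and solves
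$$\partial_th-\Delta h+(U\cdot\nabla)h+(h\cdot\nabla)U'+\nabla\pi=f,$$
where $h$ and the smooth force $f$ vanish for $t$ near $t_0$. Then for each $m$ there are $m'$ and $c$ with $\|h\|_{C^m}\le c\|f\|_{C^{m'}}$.
- **(F4) Backward uniqueness.** Two strong solutions with the same force and the same final value coincide.
- **(F5) Dissipativity.** If $n=2$, solutions of (1) are global. For large $R$, those started from rest are $R$-flows. Every other solution is an $R$-flow after a time that does not depend on the input.

Put $I=[-3\tau/4,0]$. Let $\mathcal Y$ be the product of $Z$ with the space of divergence free fields in $C^\infty(\bar\Omega\times I)$. The *terminal datum* of a flow ending at time $0$ is $(u|_{\bar\Omega\times I},z)\in\mathcal Y$. Let $X_b$ be the set of terminal data of $R$-flows on $(-\infty,0]$ with bias $b$. A supremum over the empty set is taken to be zero.

**Lemma 3.1.** (Compactness) *Let $b_j\to b$. Let $u_j$ be $R$-flows with biases $b_j$ and inputs $z^j\in Z$, defined on intervals $[-t_j,0]$ with $t_j\to\infty$. Then a subsequence of their terminal data converges to a point of $X_b$. In particular $X_b$ is compact, and $b\mapsto\sup_{X_b}|\Phi|$ is upper semicontinuous for every continuous $\Phi:\mathcal Y\to\mathbb C$.*

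*Proof.* Pass to a subsequence along which $z^j$ converges. By (F1), we may assume that $u_j$ converges smoothly on compact subsets of each $\bar\Omega\times(k\tau,(k+1)\tau]$. The enstrophy inequality and the bound $R$ control $u_j$ in $L^2_tH^2_x$, and $\partial_tu_j$ in $L^2_tL^2_x$, on bounded intervals. So the limit is an $R$-flow on $(-\infty,0]$ with bias $b$. ∎

Spatial analyticity is classical (Masuda 1967, Giga 1983). We prove the local form that we need by the cutoff method of Kato (1996).

**Lemma 3.2.** (Analyticity) *If $b$ is a polynomial and $(u,z)\in X_b$, then $u(\cdot,0)$ is real analytic in $\Omega$.*

*Proof.* Let $f=b+Cz_{-1}$ and $\varpi=\operatorname{curl}u$, so that

$$\Delta u=-\operatorname{curl}\varpi,\qquad(\partial_t-\Delta)\varpi=\operatorname{curl}\big(f-\operatorname{div}(u\otimes u)\big).$$

Take a cutoff $\zeta$, compactly supported in $\Omega\times(-3\tau/4,0]$, that equals $1$ near a given point $(x,0)$. Let $\|\cdot\|$ be the norm of $L^\infty_tC^{1/2}_x$. For $h$ supported in $\operatorname{supp}\zeta$, Schauder's estimates bound $\|\nabla^2h\|$ by $c\|\Delta h\|$, and also by $c\|(\partial_t-\Delta)h\|$ (Brandt 1969). Set $N_0=\|\zeta u\|$ and, for $m\ge1$,

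$$N_m=\max_{|\beta|=m}\|\zeta^m\partial^\beta u\|,\qquad M_m=\max_{|\beta|=m-1}\|\zeta^m\partial^\beta\varpi\|\le cN_m .$$

Apply the first estimate to $\zeta^m\partial^\beta u$ with $|\beta|=m-2$, and the second to $\zeta^m\partial^\beta\varpi$ with $|\beta|=m-3$. For $m\ge3$, Leibniz's rule and the analyticity of $f$ give

$$N_m\le c\,(M_m+mN_{m-1}+m^2N_{m-2}),$$

$$M_m\le c\Big(mN_{m-1}+m^2N_{m-2}+\sum_{i=0}^{m-1}\binom{m-1}{i}N_iN_{m-1-i}+c^mm!\Big),$$

with $c$ independent of $m$. After enlarging $c$, the numbers $E_m=N_m/m!$ satisfy

$$E_m\le c\Big(E_{m-1}+E_{m-2}+\frac1m\sum_{i=0}^{m-1}E_iE_{m-1-i}+c^m\Big).$$

By induction $E_m\le(1+E_0)L^m$ for a sufficiently large $L$, which proves analyticity near $x$. ∎

### 3.2 Readable functionals

In this section a *readout* is a finite complex linear combination of the values $u_1(x,0)$ with $x\in O$. For a continuous $\Phi:\mathcal Y\to\mathbb C$, let

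$$\operatorname{err}(\Phi,b)=\inf_{\text{readouts }\mathcal L}\ \sup_{X_b}|\Phi-\mathcal L| .$$

This is upper semicontinuous in $b$ by Lemma 3.1, so its zero set is a $G_\delta$.

**Definition 3.3.** (Readable) We call $\Phi$ *readable* if $\operatorname{err}(\Phi,b)=0$ for a dense, and hence residual, set of $b$.

The readable functionals form a vector space, by Baire's theorem.

**Lemma 3.4.** *Let $\Phi$ be continuous. Suppose that for every $\epsilon>0$ there is a dense set of $b$, for each of which some readable $\Phi'$ satisfies $\sup_{X_b}|\Phi-\Phi'|<\epsilon$. Then $\Phi$ is readable. In particular, readability passes to limits that are uniform on compact subsets of $\mathcal Y$.*

*Proof.* By Lemma 3.1 the inequality persists in a neighbourhood of $b$. In that neighbourhood, the biases $b'$ with $\operatorname{err}(\Phi',b')=0$ are dense, and they satisfy $\operatorname{err}(\Phi,b')<\epsilon$. So the open set $\{\operatorname{err}(\Phi,\cdot)<\epsilon\}$ is dense. Now intersect over $\epsilon=1,\frac12,\frac13,\dots$. ∎

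**Definition 3.5.** (Differential polynomials) Let $\mathcal P$ be the complex polynomial algebra in the symbols $\partial_t^l\partial_x^\beta u_i$, modulo the relations $\partial_t^l\partial_x^\beta\operatorname{div}u=0$. Give such a symbol the *weight* $1+|\beta|+2l$. Let $\mathcal P_w$ be the finite dimensional space of elements of weight $w$, with $\mathcal P_w=0$ for $w<0$. We write $F[u]$ for the function obtained by evaluating $F\in\mathcal P$ on a field $u$, and we put

$$\mathcal V=\{F\in\mathcal P: F[u](x,0)\text{ is readable for every }x\in O\}.$$

The vector space $\mathcal V$ contains $u_1$. Lemma 3.4, applied to difference quotients, shows that $\mathcal V$ is closed under spatial derivatives. Applied to Riemann sums and mollifiers, it shows that $F\in\mathcal V$ if and only if $\int\rho\,F[u](x,0)\,dx$ is readable for all $\rho\in C_c^\infty(O)$.

Our aim is to prove that $\mathcal V=\mathcal P$.

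### 3.3 High frequency perturbations of the bias

Dot products of complex vectors are bilinear throughout. Call $(\kappa,\gamma)\in\mathbb C^n\times\mathbb C^n$ *admissible* if $\kappa\cdot\kappa\ne0$ and $\kappa\cdot\gamma=0$. We first compute the formal response $e^{\kappa\cdot x}a$ of the linearised equations to the force $-(\kappa\cdot\kappa)\gamma e^{\kappa\cdot x}$.

We work with formal series arranged by decreasing degree of homogeneity in $\kappa$. Put

$$D=\kappa+\nabla,\qquad D^2=\kappa\cdot\kappa+2\kappa\cdot\nabla+\Delta,\qquad\Pi X=X-DD^{-2}(D\cdot X).$$

The inverse $D^{-2}$ is a Neumann series whose coefficients are differential operators. Consider

$$(D^2-\partial_t)a-\Pi\big[(u\cdot D)a+(a\cdot\nabla)u\big]=(\kappa\cdot\kappa)\,\Pi\gamma .\tag{2}$$

Here $\Pi\gamma=\gamma$. The leading term on the left is $(\kappa\cdot\kappa)a$, so (2) has a unique solution $a=\sum_{j\ge0}a_j$ with $a_j$ homogeneous of degree $-j$ in $\kappa$. Each $a_j$ is linear in $\gamma$ and polynomial in $\kappa$ and $(\kappa\cdot\kappa)^{-1}$.

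Equation (2) is homogeneous when $\kappa$ is given weight one, so $a_j$ has entries in $\mathcal P_j$. Applying $D\cdot$ to (2) gives $D\cdot a=0$. The first two terms are

$$a_0=\gamma,\qquad a_1=\frac{\kappa\cdot u}{\kappa\cdot\kappa}\,\gamma .\tag{3}$$

Define a derivation $Y=Y(\kappa,\gamma)$ on $\mathcal P$, with values in formal series, by

$$Y(\partial_t^l\partial_x^\beta u)=\partial_t^lD^\beta a .$$

This respects the relations, because $D\cdot a=0$. The linearisation of $F$ in the direction $e^{\kappa\cdot x}a$ is $e^{\kappa\cdot x}YF$.

Let $Y_j$, for $j\in\mathbb Z$, be the part of $Y$ of degree $-j$ in $\kappa$. It is a derivation of $\mathcal P$, and

$$Y_j\mathcal P_w\subset\mathcal P_{w+j-1}.\tag{4}$$

**Lemma 3.6.** (Perturbation Lemma) *If $F\in\mathcal V$, then $Y_j(\kappa,\gamma)F\in\mathcal V$ for all $j$ and all admissible $(\kappa,\gamma)$.*

*Proof.* The real points of the quadric $\kappa\cdot\gamma=0$ are Zariski dense in it. Also $Y_jF$ is a rational function of $(\kappa,\gamma)$, homogeneous in $\kappa$, with values in a finite dimensional space. So it suffices to treat $Y_j=Y_j(i\xi,\gamma)$, where $\xi$ is a real unit vector and $\gamma\perp\xi$ is real.

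By (4), $Y_jF=0$ for very negative $j$. We may therefore assume inductively that $Y_lF\in\mathcal V$ for all $l<j$.

Fix $\rho\in C_c^\infty(O)$ and an arbitrary bias $b_0$. Below, $\Lambda\to\infty$ through the integers. We call a quantity *negligible* if it is $O(\Lambda^{-m})$ for every $m$.

**Step 1. The perturbed bias.** Choose $\chi\in C_c^\infty(O)$ equal to $1$ near $\operatorname{supp}\rho$, and set

$$g=\Lambda^2\chi\gamma\,e^{i\Lambda\xi\cdot x},\qquad Q_\Lambda(u)=\int\rho\,e^{-i\Lambda\xi\cdot x}F[u](x,0)\,dx .$$

Let $\eta_\Lambda$ be the supremum of $|Q_\Lambda|$ over all $(R+1)$-flows on $[-\tau/4,0]$ with forces in $b_0+CK$. By (F1) and integration by parts, $\eta_\Lambda$ is negligible. Define

$$\delta=\eta_\Lambda^{1/2}+e^{-\Lambda},\qquad b_\Lambda=b_0+\delta\operatorname{Re}g .$$

Both $\delta$ and $\eta_\Lambda/\delta$ are negligible. In particular $b_\Lambda\to b_0$ in $C^\infty$. All estimates below are uniform over $(u,z)\in X_{b_\Lambda}$.

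**Step 2. A comparison flow.** Let $\theta(t)$ be smooth, with $\theta=0$ for $t\le-\tau/2$ and $\theta=1$ for $t\ge-\tau/4$. Let $\bar u$ agree with $u$ until time $-\tau/2$, and afterwards have force

$$b_0+Cz_{-1}+(1-\theta)\delta\operatorname{Re}g .$$

By (F2), $\bar u$ is an $(R+1)$-flow for large $\Lambda$. Hence

$$|Q_\Lambda(\bar u)|\le\eta_\Lambda.\tag{5}$$

By (F1), both $u$ and $\bar u$ are bounded in $C^\infty(\bar\Omega\times I)$. The difference $h=u-\bar u$ solves the equation in (F3) with $U=u$, $U'=\bar u$ and $f=\theta\delta\operatorname{Re}g$. So each $C^m$ norm of $h/\delta$ grows at most polynomially in $\Lambda$. Writing

$$L_uh=\partial_th-\Delta h+(u\cdot\nabla)h+(h\cdot\nabla)u,$$

we obtain

$$L_u(h/\delta)+\nabla\pi=\theta\operatorname{Re}g+(h\cdot\nabla)h/\delta.\tag{6}$$

The last term is negligible in every $C^m$ norm.

**Step 3. Expansion of $h$.** Take $\kappa=i\Lambda\xi$, and solve (2) with $\theta\chi\gamma$ in place of $\gamma$. Call the solution $\tilde a$. Its coefficients are bounded in $C^\infty$ and supported in $\operatorname{supp}(\theta\chi)$. They agree with those of $a[u]$ near $\operatorname{supp}\rho\times\{0\}$.

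Since $X-\Pi X$ is $D$ applied to a scalar, the series $e^{\kappa\cdot x}\tilde a$ formally solves $L_u(\cdot)+\nabla\pi=\theta g$.

Put $B=D^{-2}\tilde a$. As $D\cdot\tilde a=0$, we have $\tilde a=D^2B-D(D\cdot B)$. Let $B^{(J)}$ be the truncation of $B$ at order $\Lambda^{-J}$, and define

$$\hat h=(\Delta-\nabla\operatorname{div})\big(e^{\kappa\cdot x}B^{(J)}\big).$$

This field is exactly divergence free. It vanishes near $\partial\Omega$ and for $t\le-\tau/2$. With the pressure series also truncated, it solves $L_u\hat h+\nabla\hat\pi=\theta g$ up to an error that is $O(\Lambda^{m+3-J})$ in $C^m$.

Subtract the real part of this equation from (6) and apply (F3). For any prescribed $m$ and $m_1$, a large enough $J$ gives

$$\|h/\delta-\operatorname{Re}\hat h\|_{C^m}=O(\Lambda^{-m_1}).\tag{7}$$

**Step 4. Reading the expansion.** By Taylor's formula, $(F[u]-F[\bar u])/\delta$ differs negligibly from the linearisation of $F$ at $u$ in the direction $h/\delta$. By (7) we may replace $h/\delta$ with half the sum of $\hat h$ and its complex conjugate.

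In $Q_\Lambda$, the conjugate term carries the phase $e^{-2i\Lambda\xi\cdot x}$, so its contribution is negligible. In the other term the phases cancel. Using (5), we find

$$\frac2\delta Q_\Lambda(u)=\sum_{l\le j}\Lambda^{-l}\int\rho\,(Y_lF)[u](x,0)\,dx+O(\Lambda^{-j-1}).$$

For each fixed $\Lambda$, the functional

$$\Phi_\Lambda=\frac{2\Lambda^j}{\delta}Q_\Lambda(u)-\sum_{l<j}\Lambda^{j-l}\int\rho\,(Y_lF)[u](x,0)\,dx$$

is readable, because $F$ and the $Y_lF$ with $l<j$ belong to $\mathcal V$. On $X_{b_\Lambda}$ it is within $O(\Lambda^{-1})$ of $\int\rho\,(Y_jF)[u](x,0)\,dx$. Since $b_\Lambda\to b_0$ and $b_0$ was arbitrary, Lemma 3.4 completes the proof. ∎

### 3.4 Every differential polynomial is readable

The argument is now purely algebraic. Applying Lemma 3.6 to $u_1$ and using (3), we see that $\mathcal V$ contains the constants and every component of $u$.

For a vector $X$, write $X_\pm=X_1\pm iX_2$, so that

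$$X\cdot X'=\tfrac12(X_+X'_-+X_-X'_+)+X_3X'_3 .$$

Terms with index $3$ are omitted when $n=2$. We abbreviate

$$p=\kappa_+,\qquad q=\kappa_-,\qquad\partial=\partial_+=\partial_1+i\partial_2,\qquad v=u_+/2,\qquad v_r=\partial^rv .$$

Let $\mathcal P^+=\mathbb C[v_0,v_1,\dots]\subset\mathcal P$. We treat this subalgebra first. On it, equation (2) reduces to a linearised Riccati equation, and we can use the classical $\mathfrak{sl}_2$ structure of such equations.

**Lemma 3.7.** $\mathcal P^+\subset\mathcal V$.

*Proof.* **Step 1. Reduction to one dimension.** Take $\kappa_3=\gamma_3=0$, $\gamma_+=2/p$ and $\gamma_-=-2q/p^2$. This pair is admissible when $pq\ne0$. For $F\in\mathcal V$, each $Y_jF$ is then a Laurent polynomial in $(p,q)$. By Lemma 3.6, all its coefficients lie in $\mathcal V$.

Introduce a second grading, called *depth*. The components $(+,-,3)$ of $u$, $\nabla$ and $\kappa$ have depths $(0,2,1)$, and $\partial_t$ has depth $2$. The relations in $\mathcal P$ are homogeneous of depth at least $2$. So the depth zero part of $\mathcal P$ is $\mathcal P^+$, and the $v_r$ are algebraically independent.

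Our $\gamma$ also has depths $(0,2,1)$, and a dot product of two such vectors has depth $2$. Thus (2) is homogeneous, and $a_+$ has depth zero when powers of $q$ are counted. The coefficient of $q^0$ in $a_+$ is therefore obtained by setting every symbol of positive depth in $\mathcal P$ to zero. Call this coefficient $2A$.

Under this substitution $D_+=p+\partial$, $D_-=q$ and $u\cdot D=vq$. The constraint $D\cdot a=0$ becomes $(p+\partial)a_-=-qa_+$. The square bracket in (2) has $+$ component $vqa_++a_-\partial v$ and $-$ component $vqa_-$.

Apply the operator $X\mapsto qX_+-(p+\partial)X_-$, which annihilates $X-\Pi X$. It sends $a$ to $2qa_+$, the square bracket to $2q^2va_+$, and $\gamma$ to $4q/p$. So (2) gives

$$(p+\partial-v)A=1.\tag{8}$$

**Step 2. A Lie algebra.** Put $T=\partial v-v^2/2$ and $T_r=\partial^rT$. Then $v,T_0,T_1,\dots$ freely generate $\mathcal P^+$. Let $\partial_v$ denote the partial derivative in these coordinates.

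By (8), the $q^0$ part of $Y$ sends $v$ to $A$ and $T_r$ to $p^r$. Moreover $A=\sum_{j\ge0}A_jp^{-j-1}$ with $A_{j+1}=(v-\partial)A_j$, so

$$A_0=1,\qquad A_1=v,\qquad A_2=\tfrac12v^2-T,\qquad A_3=T_1-2vT .$$

Let $\mathfrak g$ be the Lie algebra of derivations of $\mathcal P^+$ that preserve $\mathcal V\cap\mathcal P^+$. It contains $\partial$. Taking the coefficients of negative powers of $p$ shows that it contains every $A_j\partial_v$. Since $[\partial_v,A_3\partial_v]=-2T\partial_v$, it contains $T\partial_v$, and hence $v^2\partial_v$.

Let $\mathcal S$ be the space of $f\in\mathbb C[T_0,T_1,\dots]$ with $f\partial_v\in\mathfrak g$. It contains $1$ and $T$. For $f,f'\in\mathcal S$ we have

$$[f\partial_v,v^2\partial_v]=2fv\partial_v,\qquad[f'\partial_v,fv\partial_v]=ff'\partial_v,\qquad[\partial,f\partial_v]=(\partial f-fv)\partial_v .$$

So $\mathcal S$ is closed under products and under $\partial$, which gives $\mathcal S=\mathbb C[T_0,T_1,\dots]$.

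Starting from $v\in\mathcal V$, the derivation $v^2\partial_v$ produces every power $v^{m+1}$. Then $f\partial_v$ produces $fv^m$. These elements span $\mathcal P^+$. ∎

Next we show that the $+$ components $a_{w,+}$ of the coefficients $a_w$ supply all the remaining variables. Let $\mathcal J_w\subset\mathcal P_w$ be the space of elements that are linear in $u$.

**Lemma 3.8.** *For $w\ge1$, the space $\mathcal J_w$ is spanned by $\partial\mathcal J_{w-1}$ and the linear parts of $a_{w,+}(\kappa,\gamma)$, as $(\kappa,\gamma)$ ranges over admissible pairs.*

*Proof.* By (2), the part of $a_+$ that is linear in $u$ is

$$(D^2-\partial_t)^{-1}\Big[\gamma_+\,\kappa\cdot u+(\gamma\cdot\nabla)u_+-2D_+D^{-2}(\gamma\cdot\nabla)(\kappa\cdot u)\Big].\tag{9}$$

Every linear functional on $\mathcal J_w$ has the form $F\mapsto F[U](0,0)$. Here $U=\sum_lt^lU_l(x)/l!$, and $U_l$ is a divergence free complex polynomial field, homogeneous of degree $w-1-2l$.

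Suppose that such a functional annihilates the proposed spanning set. Then $\partial U=0$, and (9) evaluated on $U$ vanishes at the origin for all admissible pairs. Assume for contradiction that $U\ne0$. Let $j$ be the least index with $V:=U_j\ne0$, and let $r$ be the degree of $V$. Write $s=\kappa\cdot\kappa$.

If $r=0$, the value of (9) is $\gamma_+(\kappa\cdot V)s^{-j-1}$. This vanishes for all admissible pairs only if $V=0$. So we may assume that $r\ge1$.

For a homogeneous polynomial $h$ of degree $m$, the binomial series gives

$$(D^{-2l}h)(0)=(-2)^m\,l(l+1)\cdots(l+m-1)\,h(\kappa)\,s^{-l-m}+O(s^{-l-m+1})\qquad(s\to0).$$

Expand $(D^2-\partial_t)^{-1}=\sum_l\partial_t^lD^{-2(l+1)}$, and note that $D_+$ acts on $U$ as multiplication by $p$. Then $U_l$ contributes a pole of order at most $w-l$ in $s$. The order $w-j$ arises only from $V$, through the first and third terms of (9).

Any pair with $\kappa\cdot\kappa=0$, $p\ne0$ and $\kappa\cdot\gamma=0$ is a limit of admissible pairs, as we see by varying $q$ and $\gamma_-$. Multiplying by $s^{w-j}$ and passing to the limit, we obtain

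$$(j+1)\,\gamma_+\,\kappa\cdot V(\kappa)+p\,\kappa\cdot\big((\gamma\cdot\nabla)V\big)(\kappa)=0\tag{10}$$

for all such pairs.

Taking $\gamma=\kappa$ in (10) gives $(j+1+r)\,p\,\kappa\cdot V(\kappa)=0$. So $x\cdot V(x)$ vanishes on the cone

$$\mathcal C=\{x\in\mathbb C^n:x\cdot x=0,\ x_+\ne0\},$$

and the second term of (10) vanishes by itself. Each $\gamma\perp\kappa$ is tangent to $\mathcal C$ at $\kappa$. Differentiating $x\cdot V(x)$ along $\gamma$ therefore gives $\gamma\cdot V(\kappa)=0$. Hence $V(x)$ is a multiple of $x$ at every $x\in\mathcal C$.

As $\partial V=0$, the field $V$ does not depend on $x_-$. Its divergence is $\partial V_+/\partial x_++\partial V_3/\partial x_3$.

- If $n=2$, then $V_+$ is constant. It is zero because $r\ge1$.
- If $n=3$, every pair $(x_+,x_3)$ with $x_+\ne0$ occurs on $\mathcal C$, so $x_3V_+=x_+V_3$ identically. Thus $V_+=x_+h$ and $V_3=x_3h$ for a homogeneous polynomial $h$ of degree $r-1$. The divergence is $(r+1)h$, so again $V_+=0$.

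A multiple of $x\in\mathcal C$ with zero $+$ component is zero, so $V=0$ on $\mathcal C$. Since $V$ does not depend on $x_-$, it vanishes identically. This is a contradiction. ∎

**Theorem 3.9.** $\mathcal V=\mathcal P$.

*Proof.* Let $\mathcal U=\{M\in\mathcal P:\mathcal P^+M\subset\mathcal V\}$. This is a subspace of $\mathcal V$, and it contains $\mathcal P_0$ by Lemma 3.7. It is closed under $\partial$, because $G\,\partial M=\partial(GM)-(\partial G)M$.

Let $w\ge1$, and assume that $\mathcal U$ contains all elements of weight less than $w$. We prove by a second induction that

$$\mathcal P_j\,\mathcal P_{w-j}\subset\mathcal U\qquad(j=1,\dots,w).\tag{11}$$

The case $j=w$ then completes the first induction.

Assume (11) for all smaller positive $j$, and fix $M\in\mathcal P_{w-j}$. Put

$$\mathcal N_j=\partial\mathcal P_{j-1}+\sum_{0<i<j}\mathcal P_i\mathcal P_{j-i}.$$

We claim that $\mathcal N_jM\subset\mathcal U$. For $j=1$ this is trivial, since $\mathcal N_1=0$. For $j\ge2$, the products are covered by the earlier cases of (11). If $Q\in\mathcal P_{j-1}$, then $(\partial Q)M=\partial(QM)-Q\,\partial M$. Here $QM$ has weight $w-1$, and $Q\,\partial M$ is covered by case $j-1$. This proves the claim.

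By Lemma 3.8, the space $\mathcal P_j$ is spanned by $\mathcal N_j$ and the elements $a_{j,+}$. By continuity it is enough to use those with $p\ne0$. So it remains to show that $GMa_{j,+}\in\mathcal V$ for each $G\in\mathcal P^+$.

Choose $r$ and $F\in\mathbb C[v_0,\dots,v_r]$ with $\partial F/\partial v_r=G$. As $w-j<w$, we have $FM\in\mathcal V$. By Lemma 3.6, $\mathcal V$ also contains

$$Y_{j-r}(FM)=GM\,Y_{j-r}v_r+\sum_{i<r}\frac{\partial F}{\partial v_i}\,M\,Y_{j-r}v_i+F\,Y_{j-r}M .$$

By (4), $M\,Y_{j-r}v_i$ has weight $w-r+i$, and $Y_{j-r}M$ has weight $w-r-1$. So every term after the first lies in $\mathcal V$, and therefore so does the first. Finally,

$$2Y_{j-r}v_r=\sum_{l=0}^{\min(r,j)}\binom rl p^{r-l}\partial^la_{j-l,+}\ \in\ p^ra_{j,+}+\mathcal N_j .$$

Since $\mathcal N_jM\subset\mathcal U$, it follows that $GMa_{j,+}\in\mathcal V$. ∎

### 3.5 Proof of Theorem 2.4

Let $\mathcal M$ be the countable set of monomials, including $1$, in the components of $z_{-1}$ and the values $u_i(x,0)$ at rational points $x\in\Omega$.

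**Step 1. Each $\Phi\in\mathcal M$ is readable.** Let $b$ be a polynomial and fix $x_*\in O$. Suppose that two points $(u,z)$ and $(u',z')$ of $X_b$ give the same value to $F[u](x_*,0)$ for every $F\in\mathcal P$. By Lemma 3.2, $u(\cdot,0)=u'(\cdot,0)$.

Taking the curl of (1) shows that $\operatorname{curl}C(z_{-1}-z'_{-1})$ vanishes to infinite order at $x_*$. This function is analytic, so it vanishes identically. The curls of the $C_i$ are independent, and hence $z_{-1}=z'_{-1}$.

Thus $\Phi$ agrees at any two points of $X_b$ that the algebra $\{F[u](x_*,0):F\in\mathcal P\}$ fails to separate. This algebra is unital and closed under conjugation. By the Stone–Weierstrass theorem, its elements approximate $\Phi$ uniformly on $X_b$. They are readable by Theorem 3.9. Polynomial biases are dense, so Lemma 3.4 shows that $\Phi$ is readable.

**Step 2. The state determines the past.** Let $\mathcal G_{R,O}$ be the residual set of $b$ with $\operatorname{err}(\Phi,b)=0$ for all $\Phi\in\mathcal M$. For such $b$, the components of $z_{-1}$ are limits of readouts on $X_b$. So $z_{-1}$ is determined by $u(\cdot,0)$.

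By (F4), the flow on $[-\tau,0]$ is then determined too. Shifting time by $\tau$ and repeating proves item 1.

**Step 3. Density.** By Step 2, the map $(u,z)\mapsto u(\cdot,0)$ is a homeomorphism from the compact set $X_b$ onto $\mathcal A_b^R$, and $\mathcal M$ separates the points of $X_b$. The span of $\mathcal M$ is an algebra, so it is dense in $C(X_b)$. Hence readouts are dense in $C(X_b)$.

Let $\mathcal G$ be the intersection of the sets $\mathcal G_{R,O}$, over all $R\in\mathbb N$ and all $O$ in a countable base for $\Omega$. Any sensor sequence is dense in one of these sets $O$. By equicontinuity on $X_b$, the evaluation points of a readout can be moved to nearby sensors. Taking real parts proves item 2.

**Step 4. Transients.** The functional $H(z)$ is continuous on $\mathcal Y$. By Step 3 there is a $W$ with $\sup_{X_b}|W^\top x_0-H|<\epsilon$. Suppose that item 3 fails for this $W$ and every $k_0$. After shifting time, we obtain $R$-flows on longer and longer intervals ending at $0$, each with $|W^\top x_0-H|\ge\epsilon$. Lemma 3.1 produces a point of $X_b$ with the same inequality, which is a contradiction. ∎

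## 4 A training theorem for the fluid

Theorem 2.4 says that good weights exist. We now show that online least squares performs as well. Without the ESP, the reservoir states need not be ergodic even when the input is, so we work along a single flow.

Let $(z_k,y_k)_{k\in\mathbb Z}$ be a stationary ergodic process, with $z_k\in K$ and square integrable real targets $y_k$. The least mean square error of any predictor based on past inputs is

$$\sigma^2=\mathbb E\big(y_0-\mathbb E[y_0\mid z_{-1},z_{-2},\dots]\big)^2 .$$

For $\lambda>0$, let $W_k$ minimise $\sum_{1\le i<k}(W^\top x_i-y_i)^2+\lambda|W|^2$.

**Theorem 4.1.** *Let $b\in\mathcal G$, and fix $R$ and a sensor sequence. For every $\epsilon>0$ there are $N$ and $\lambda_0$ such that, almost surely, for all $\lambda\ge\lambda_0$ and all $R$-flows on $[0,\infty)$ driven by $z$,*

$$\limsup_{\ell\to\infty}\frac1\ell\sum_{k=1}^\ell(W_k^\top x_k-y_k)^2\le\sigma^2+\epsilon .$$

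*Proof.* Let $\eta>0$. Continuous functions are dense in $L^2$ of the law of the history. So some fading memory functional $H$ has $\|H-y_0\|_{L^2}\le\sigma+\eta$. Theorem 2.4 provides $N$ and weights $\bar W$ that approximate $H$ within $\eta$. By the Ergodic Theorem and Minkowski's inequality, almost surely,

$$\limsup_{\ell\to\infty}\frac1\ell\sum_{k=1}^\ell(\bar W^\top x_k-y_k)^2\le(\sigma+2\eta)^2 .$$

By (F1), there is a constant $c$ with $|x_k|\le c$ for all $k\ge1$. Put $B_k=\lambda\,\mathrm{Id}+\sum_{1\le i<k}x_ix_i^\top$. Completing the square shows that adding the $k$th sample raises the minimum of the regularised loss by

$$\frac{(W_k^\top x_k-y_k)^2}{1+x_k^\top B_k^{-1}x_k}.$$

This is a standard identity (Zhdanov & Vovk 2009). Summing over $k$ gives

$$\sum_{k=1}^\ell(W_k^\top x_k-y_k)^2\le\Big(1+\frac{c^2}\lambda\Big)\Big(\sum_{k=1}^\ell(\bar W^\top x_k-y_k)^2+\lambda|\bar W|^2\Big).$$

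Choose $\eta$ small, and then $\lambda_0$ large. ∎

If the inputs are observations of a deterministic system with an injective delay map, and the target is a function of its state, then $\sigma=0$.

## 5 The autonomous phase

We now feed the output back as the next input. Let $n=2$ and $K=[-1,1]^d$. For a matrix $W\in\mathbb R^{N\times d}$, let $\psi$ be the map $u(\cdot,k\tau)\mapsto u(\cdot,(k+1)\tau)$ obtained from (1) with $z_k=W^\top x_k$.

Let $M$ be a compact manifold, $\phi\in\mathrm{Diff}^2(M)$ and $\omega\in C^2(M,(-1,1)^d)$. Assume that for some $L$ the weighted delay map

$$f(m)=\big(\omega(\phi^{-1}m),\ 2^{-1}\omega(\phi^{-2}m),\ \dots,\ 2^{1-L}\omega(\phi^{-L}m)\big)$$

is an embedding. This holds for generic $(\phi,\omega)$ when $L>2\dim M$ (Takens 1981).

A turbulent fluid has motion of its own, so we do not ask for a conjugacy. Instead we obtain the source dynamics as a factor.

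**Theorem 5.1.** *Let $b\in\mathcal G$, fix a sensor sequence, and let $\Sigma$ be a hyperbolic attractor of $\phi$. For every $\epsilon>0$ there are $N$ and $W$ with the following properties.*

1. *There are a compact set $\Gamma=\psi(\Gamma)$ and a continuous surjection $h:\Gamma\to\Sigma$ such that $h\circ\psi=\phi\circ h$ and $|W^\top x_0-\omega\circ h|\le\epsilon$ on $\Gamma$.*
2. *Start the fluid in any state. Drive it for long enough with $z_k=\omega(\phi^km)$, where $m\in\Sigma$, and then close the loop. There is an $m'\in\Sigma$ with $|z_k-\omega(\phi^km')|\le\epsilon$ for all $k\ge0$.*

*Proof.* We use the shadowing and expansivity properties of $\Sigma$ (Katok & Hasselblatt 1995).

The delay vectors $y_k=(z_{k-1},2^{-1}z_{k-2},\dots,2^{1-L}z_{k-L})$ satisfy $y_{k+1}=Ay_k+Ez_k$. Here $A$ is nilpotent with $\|A\|\le\frac12$, and $E$ is the inclusion of the first block.

Near $f(M)$, let $f(\varrho(y))$ be the closest point of $f(M)$ to $y$. The map $\varrho$ is $C^1$. Choose a continuous $H:\mathbb R^{dL}\to\mathbb R^d$ that equals $\omega\circ\varrho$ near $f(M)$, and put $\Psi(y)=Ay+EH(y)$. Since $f\circ\phi=Af+E\omega$, we have, near $f(M)$,

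$$\Psi(y)-f(\phi(\varrho y))=A\big(y-f(\varrho y)\big).\tag{12}$$

Take $R$ as in (F5). Use Theorem 2.4 to choose $W$ with $|W^\top x_k-H(y_k)|<\eta$ after $k_0$ steps of any $R$-flow. The number $\eta>0$ will be taken sufficiently small.

**Step 1. Shadowing.** When the loop is closed, $y_k\in f(\Sigma)$. Suppose inductively that $\operatorname{dist}(y_k,f(M))\le2\eta$. Then $z_k=W^\top x_k$ lies in $K$, and (12) gives $|y_{k+1}-f(\phi(\varrho y_k))|\le2\eta$. So the induction continues forever.

The driving orbit, followed by the points $\varrho y_k$, is thus an $O(\eta)$ pseudo-orbit of $\phi$ starting in $\Sigma$. It remains near the attractor, and is shadowed by an orbit in $\Sigma$. This proves item 2.

**Step 2. The factor map.** Fix a small $r\le\epsilon$. Consider the $R$-flows on $\mathbb R$ that satisfy $z_k=W^\top x_k\in K$ for all $k$, and for which some $m\in\Sigma$ has

$$|y_k-f(\phi^km)|\le r\qquad\text{for all }k\in\mathbb Z .$$

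Let $\Gamma$ be the set of their states at time $0$. Such a state determines all past inputs by Theorem 2.4, and all future inputs by feedback. By expansivity it determines $m$, and we set $h(u(\cdot,0))=m$.

The graph of $h$ is compact, by the argument of Lemma 3.1. So $\Gamma$ is compact and $h$ is continuous. Shifting time gives $\psi(\Gamma)=\Gamma$ and $h\circ\psi=\phi\circ h$. The first block of $y_1-f(\phi m)$ is $W^\top x_0-\omega(m)$, which gives the error bound.

**Step 3. Surjectivity.** We use the fixed point argument for inverse shadowing (compare Kloeden & Ombach 1997). Fix $m\in\Sigma$, and write $f_k=f(\phi^km)$ and $S_k=D\Psi(f_k)$.

By (12), $S_k$ is block triangular with respect to the tangent and normal spaces of $f(M)$. Its tangent block is conjugate, through $Df$, to the derivative of $\phi$. Its normal block has norm at most $\frac12$.

By hyperbolicity, the equation $\xi_{k+1}=S_k\xi_k+g_k$ therefore has a unique bounded solution $\xi=\mathcal Kg$ for each bounded sequence $g$. We have $\|\mathcal K\|\le c$ uniformly in $m$. By uniqueness, $\mathcal K$ is continuous on bounded sets in the product topology.

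Choose $r$ so small that the first block of $f_k+\xi_k$ lies in $K$ whenever $|\xi_k|\le r$, and that

$$\mathcal R_k(\xi)=\Psi(f_k+\xi_k)-f_{k+1}-S_k\xi_k$$

then has norm at most $r/(2c)$. Choose $\eta\le r/(2c)$. These choices do not depend on $m$.

Fix $j\in\mathbb N$. Given $\xi$ with $\sup_k|\xi_k|\le r$, let $z_k$ be the first block of $f_{k+1}+\xi_{k+1}$. Drive the fluid with these inputs, starting from rest at time $-j\tau$. Put $e_k(\xi)=W^\top x_k-H(y_k)$ for $k\ge k_0-j$, and $e_k(\xi)=0$ for earlier $k$. Then

$$\xi\mapsto\mathcal K\big(\mathcal R(\xi)+Ee(\xi)\big)$$

maps the ball $\sup_k|\xi_k|\le r$ into itself. It is continuous in the product topology, in which the ball is compact. By the Schauder–Tychonoff theorem it has a fixed point.

At the fixed point, $\tilde y_k=f_k+\xi_k$ satisfies $\tilde y_{k+1}=A\tilde y_k+E(H(\tilde y_k)+e_k)$. The first block reads $z_k=H(\tilde y_k)+e_k$. As $A$ is nilpotent, it follows that $\tilde y_k=y_k$, and hence $z_k=W^\top x_k$ for $k\ge k_0-j$.

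Letting $j\to\infty$ along a subsequence gives a point of $\Gamma$ that $h$ sends to $m$. ∎

## 6 Conclusions and future work

A generically stirred Navier–Stokes fluid is a linear universal approximator. It needs neither a nonlinear readout nor the ESP. The ESP says that the input history determines the state. What holds for the fluid is the converse: the state determines the input history, and linear measurements can recover any continuous function of it.

The results have several limitations.

- We have no bound on the number of sensors or the size of the weights. The proof amplifies very small ripples, so it says nothing useful about noisy sensors.
- Genericity is meant in the sense of Baire, as in Takens' theorem. For a given task, tolerance and $R$, the successful biases contain an open dense set. We have not proved that a Gaussian random bias is almost surely universal.
- The weights in Theorem 5.1 are shown to exist, but we have not shown that least squares finds them.
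- Our fluid fills its container. Waves on a free surface, as used by Fernando & Sojakka (2003), remain to be treated.

The analysis in Sections 3.2 and 3.3 uses little beyond parabolic smoothing. It would be interesting to determine which other media, such as chemical reactors or neural fields, satisfy the analogue of Theorem 3.9.

## References

Agrachev, A. A. & Sarychev, A. V. (2005), 'Navier–Stokes equations: controllability by means of low modes forcing', *J. Math. Fluid Mech.* 7.

Álvarez-López, A., Ortega, J.-P. & Rossmannek, F. (2026), 'Echo states, synchronization, and universality for continuous-time recurrent neural networks', arXiv:2612.30242.

Bardos, C. & Tartar, L. (1973), 'Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines', *Arch. Rational Mech. Anal.* 50.

Boyd, S. & Chua, L. (1985), 'Fading memory and the problem of approximating nonlinear operators with Volterra series', *IEEE Trans. Circuits Syst.* 32.

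Brandt, A. (1969), 'Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle', *Israel J. Math.* 7.

Cardona, R., Miranda, E., Peralta-Salas, D. & Presas, F. (2021), 'Constructing Turing complete Euler flows in dimension 3', *Proc. Natl. Acad. Sci.* 118.

Constantin, P. & Foias, C. (1988), *Navier–Stokes Equations*, University of Chicago Press.

Ehlers, P. J. et al. (2026), 'A single atom in front of a mirror is a universal reservoir computer', arXiv:2608.10382.

Fernando, C. & Sojakka, S. (2003), 'Pattern recognition in a bucket', in *Advances in Artificial Life*, Springer.

Giga, Y. (1983), 'Time and spatial analyticity of solutions of the Navier–Stokes equations', *Comm. Partial Differential Equations* 8.

Gonon, L., Grigoryeva, L. & Ortega, J.-P. (2022), 'Reservoir kernels and Volterra series', arXiv:2212.14641.

Goto, K., Nakajima, K. & Notsu, H. (2020), 'Computing with vortices: bridging fluid dynamics and its information-processing capability', arXiv:2001.08502.

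Grigoryeva, L. & Ortega, J.-P. (2018), 'Echo state networks are universal', *Neural Networks* 108.

Grosse-Erdmann, K.-G. (1999), 'Universal families and hypercyclic operators', *Bull. Amer. Math. Soc.* 36.

Hart, A. G. (2021), *Reservoir Computing with Dynamical Systems*, PhD thesis, University of Bath, arXiv:2111.14226.

Heywood, J. G. (1980), 'The Navier–Stokes equations: on the existence, regularity and decay of solutions', *Indiana Univ. Math. J.* 29.

Kato, K. (1996), 'New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations', *SUT J. Math.* 32.

Katok, A. & Hasselblatt, B. (1995), *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press.

Kloeden, P. E. & Ombach, J. (1997), 'Hyperbolic homeomorphisms and bishadowing', *Ann. Polon. Math.* 65.

Kubota, T., Imai, Y., Tsunegi, S. & Nakajima, K. (2024), 'Reservoir computing generalized', arXiv:2412.12104.

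Maass, W., Natschläger, T. & Markram, H. (2002), 'Real-time computing without stable states', *Neural Computation* 14.

Masuda, K. (1967), 'On the analyticity and the unique continuation theorem for solutions of the Navier–Stokes equation', *Proc. Japan Acad.* 43.

OpenAI (2026), 'Universal computation with eventually stationary Navier–Stokes forcing', preprint, github.com/openai/math.

Sugiura, S., Ariizumi, R., Asai, T. & Azuma, S. (2024), 'Nonessentiality of reservoir's fading memory for universality of reservoir computing', *IEEE Trans. Neural Netw. Learn. Syst.* 35.

Sylvester, J. & Uhlmann, G. (1987), 'A global uniqueness theorem for an inverse boundary value problem', *Ann. of Math.* 125.

Takens, F. (1981), 'Detecting strange attractors in turbulence', in *Lecture Notes in Mathematics* 898, Springer.

Temam, R. (1982), 'Behaviour at time t = 0 of the solutions of semi-linear evolution equations', *J. Differential Equations* 43.

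Zhdanov, F. & Vovk, V. (2009), 'Competing with Gaussian linear experts', arXiv:0910.4683.
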